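\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Pb}{\mathsf P}
\newcommand{\Eb}{\mathsf E}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\class}{\mathbb C(\alpha)}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotically Optimal Change Detection Without an Indifference Zone in General Stochastic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bayesian quickest change detection for dependent data when the post-change parameter $\theta\in\mathbb R^d$ is unknown and may be arbitrarily close to its pre-change value. The change point is geometric with parameter $\rho$, the probability of false alarm is at most $\alpha$, and the risk is the $r$-th moment of the delay. We first construct a mixture rule that is asymptotically optimal as $\alpha\to0$, uniformly in $\theta$ and $\rho$. We then find, for every fixed $\alpha$ and $\rho\to0$, the exact asymptotics of the minimal risk averaged over a smooth prior for $\theta$. There is a phase transition: the risk has order $|\log\rho|^r$, $|\log\rho|^{r+1}$ or $\rho^{d/2-r}$ according as $d>2r$, $d=2r$ or $d<2r$. In the last case the constant is the value of a Brownian disorder problem, and the model enters only through its Fisher information. In this regime the mixture Shiryaev rule, which thresholds the posterior probability of a change, is asymptotically optimal if and only if $d>2r$. For the expected delay it loses a factor of two when $d=2$ and an unbounded factor when $d=1$.
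\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onsider} a stream of observations $X_1,X_2,\dots$ whose conditional distributions depend on a parameter. The parameter equals $0$ up to an unobserved time $\nu$ and takes an unknown value $\theta\in\mathbb R^d$ afterwards. A detection rule is a stopping time $T$. One wants the delay $T-\nu$ to be short while the probability of a false alarm, $T\le\nu$, stays below a level $\alpha$.

For independent data, known $\theta$ and a geometric change point, Shiryaev \cite{Sh63} showed that it is optimal to threshold the posterior probability of a change. Lorden \cite{Lo71} began the asymptotic theory for unknown $\theta$. Lai \cite{Lai98} and Tartakovsky and Veeravalli \cite{TV05} developed the asymptotic theory for dependent data. Our starting point is the work of Tartakovsky \cite{T19}, who proved for general models that the mixture Shiryaev rule minimizes the moments of the delay to first order as $\alpha\to0$. His theorems hold for each fixed $\theta$ and for essentially any mixing distribution. He also treated the risk averaged over a prior $W$ on a compact set of detectable changes. For related results see \cite{PT19,SY08,LX10} and, more recently, \cite{HPK26,RR26}.

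In this theory $\theta$ is either held fixed or kept away from $0$ by an \emph{indifference zone}. The restriction matters. For rare changes, the constant in the averaged $r$-th moment of the delay is $\int I_\theta^{-r}\,W(d\theta)$, where $I_\theta$ is the Kullback--Leibler rate \cite[Theorem 6]{T19}. Since $I_\theta\asymp|\theta|^2$, this integral is infinite when $d\le 2r$ and $W$ has a positive continuous density at $0$. The theory therefore leaves open the most basic Bayesian question, that of the expected delay for a scalar change with a smooth prior.

Small changes have been studied from other directions. Siegmund and Venkatraman \cite{SV95} analyzed the generalized likelihood ratio rule with no lower bound on the size of the change. Yu et al.\ \cite{Yu23} obtained nearly optimal rates for mean shifts. Beibel \cite{Be97} treated a Brownian motion with unknown drift, weighting the delay by $\theta^2$, which removes the divergence. The local approach of Benveniste, Basseville and Moustakides \cite{BBM87} designs detectors from a Gaussian approximation to the score. In sequential testing, the problem with an indifference zone was solved by Schwarz \cite{Sc62}, the problem without one was studied by Chernoff \cite{Ch61}, and Lai \cite{Lai88} unified the two. We know of no counterpart of that theory for change detection, even for independent Gaussian data.

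This paper supplies one for general dependent models. Let $\rho$ be the parameter of the geometric prior of $\nu$. Our results are as follows.

\begin{enumerate}
\item A mixture rule with a suitable scale-free mixing density is asymptotically optimal as $\alpha\to0$, uniformly over all $\theta$ and $\rho$ (Theorem~\ref{th:uniform}).
\item For fixed $\alpha$ and $\rho\to0$, the Shiryaev rule that knows $\theta$ is asymptotically optimal for the expected delay, uniformly in $\theta$. No single rule matches it for all $\theta$ (Theorem~\ref{th:fixed}).
\item For every fixed $\alpha$ and $\rho\to0$, we determine the minimal averaged risk, including the constant. It has a phase transition at $d=2r$ (Theorem~\ref{th:main}, the main result).
\item In that regime the mixture Shiryaev rule is asymptotically optimal exactly when $d>2r$, even if it is built from the true prior (Theorem~\ref{th:MS}).
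\end{enumerate}

Several tools are borrowed. Mixing densities with a logarithmically damped pole come from tests of power one \cite{Ro70}. Lemma~\ref{lem:lower} refines the change-of-measure argument of \cite{Lai98,TV05}. Lemma~\ref{lem:limit} combines Le Cam's method of limit experiments \cite{LC86} with randomized stopping times as in \cite{BC77}.

Section~\ref{sec:rules} defines the model and the rules, and Section~\ref{sec:problems} states the optimization problems. Sections~\ref{sec:uniform}--\ref{sec:MS} present the four results in turn. Section~\ref{sec:ex} gives examples and Section~\ref{sec:rem} closing remarks. The proofs are collected in the Appendix.

\section{The Model and the Mixture Rules}\label{sec:rules}

Let $\Theta\subset\mathbb R^d$ be compact and convex, with $0$ in its interior. Let $f_{\theta,n}(x|\mathbf X^{n-1})$, $\theta\in\Theta$, be positive, jointly measurable conditional densities, where $\mathbf X^n=(X_1,\dots,X_n)$. Under $\Pb_{k,\theta}$ the observation $X_n$ has conditional density $f_{0,n}$ for $n\le k$ and $f_{\theta,n}$ for $n>k$. The no-change law is $\Pb_\infty=\Pb_{k,0}$. The $\sigma$-algebra $\Fc_n$ is generated by $\mathbf X^n$ and an independent uniform variable $U$, so rules may be randomized. A rule takes values in $\{0,1,\dots,\infty\}$.

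For a measure $G$ on $\Theta$ put
\[
\lambda_{k,n}(\theta)=\sum_{i=k+1}^n\log\frac{f_{\theta,i}(X_i|\mathbf X^{i-1})}{f_{0,i}(X_i|\mathbf X^{i-1})},
\qquad
\Lambda^G_{k,n}=\int_\Theta e^{\lambda_{k,n}(\vartheta)}\,G(d\vartheta),
\]
with $\lambda_{k,n}=0$ for $n\le k$.

The change point has the prior $\pi_k=\rho(1-\rho)^k$, $k\ge0$, where $0<\rho\le1/2$. We write
\[
\mu=-\log(1-\rho)\in[\rho,2\rho],\qquad L=|\log\rho|,
\]
and denote by $\Pb^\pi_\theta$ the joint law of $\nu$ and the data. The probability of false alarm is
\[
\PFA(T)=\Pb^\pi_\theta(T\le\nu)=\Eb_\infty e^{-\mu T}.
\]

For a probability measure $G$ define
\begin{equation}\label{eq:rule}
S^G_n=\rho\sum_{k=0}^{n-1}e^{\mu(n-k)}\Lambda^G_{k,n},\qquad T^G=\inf\{n\ge1:S_n^G\ge A\}.
\end{equation}
When $\theta$ is drawn from $G$, the posterior probability of $\{\nu\ge n\}$ is $1/(1+S^G_n)$. Hence, for every $A>0$,
\begin{equation}\label{eq:pfa}
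\PFA(T^G)\le 1/(1+A);
\end{equation}
see \cite[Lemma 2]{T19}. We take $A=(1-\alpha)/\alpha$, so that $\PFA(T^G)\le\alpha$.

Three choices of $G$ will appear. The point mass at $\theta$ gives the \emph{Shiryaev rule} $T^\theta$. A fixed $G$ whose density is bounded away from $0$ and $\infty$ on $\Theta$ gives a \emph{mixture Shiryaev (MS) rule}. Finally, the \emph{scale-free mixture rule} $T^\star$ uses
\begin{equation}\label{eq:G}
G_\rho(d\vartheta)=\frac{c_\rho\,d\vartheta}{(|\vartheta|^2+\rho)^{d/2}\,\log^2(2+|\vartheta|^2/\rho)},\qquad\vartheta\in\Theta .
\end{equation}
The substitution $\vartheta=h\sqrt\rho$ shows that the normalizing constant $c_\rho$ is bounded below uniformly in $\rho$.

\section{Asymptotic Problems}\label{sec:problems}

Fix $r\ge1$ and let $\class=\{T:\PFA(T)\le\alpha\}$. The pointwise risk and its minimum are
\[
\Rc_\theta(T)=\Eb^\pi_\theta[(T-\nu)^r\mid T>\nu]=\frac{\Eb^\pi_\theta[((T-\nu)^+)^r]}{1-\PFA(T)},
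\qquad \Rc^*_\theta=\inf_{T\in\class}\Rc_\theta(T).
\]
Thus $\Rc^*_\theta$ is the best risk available to someone who knows $\theta$. The first problem is to decide when one rule can have $\Rc_\theta(T)/\Rc_\theta^*\to1$ \emph{uniformly} on $\Theta$.

Next, let $W$ be a prior on $\Theta$ with a continuous positive density $w$. The integrated risk and its minimum are
\[
\Rc_W(T)=\int_\Theta\Rc_\theta(T)\,W(d\theta),\qquad \Rc^*_W=\inf_{T\in\class}\Rc_W(T).
\]
The second problem is to find the asymptotics of $\Rc^*_W$ when false alarms are rare ($\alpha\to0$) or changes are rare ($\rho\to0$).

Throughout, $0<\alpha\le\alpha_0$ for an arbitrary fixed $\alpha_0<1$. Positive constants $c,C$ may depend on the model, $r$, $\alpha_0$ and the fixed densities. They do not depend on $\theta$, $k$, $\alpha$ or $\rho$, and subscripts indicate further dependence. We shall often use the following consequence of Markov's inequality: for $T\in\class$ and $m>0$,
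\begin{equation}\label{eq:markov}
\Rc_\theta(T)\ge m^r\left[1-\frac{\Pb^\pi_\theta(0<T-\nu\le m)}{1-\alpha}\right].
\end{equation}

\section{Uniform Asymptotic Optimality of the Scale-Free Mixture Rule}\label{sec:uniform}

Let $I_\theta$ be a continuous function on $\Theta$, positive for $\theta\ne0$, with $I_\theta\sim\theta^\top J\theta/2$ as $\theta\to0$ for a positive definite matrix $J$. Replacing $\theta$ by $J^{1/2}\theta$, we take $J$ to be the identity. In the original coordinates, $w(0)$ below must be read as $w(0)/\sqrt{\det J}$. Note that $c|\theta|^2\le I_\theta\le C|\theta|^2$.

The following two conditions are assumed in the rest of the paper. This section uses only the first.

\smallskip
\noindent$\mathbf C_1$. \emph{For every $p\ge2$ there is $C_p$ such that, for all $\theta,\vartheta\in\Theta$, $j\ge k\ge0$ and $n\ge1$, in the norm of $L^p(\Pb_{k,\theta})$,}
\begin{align}
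\|\lambda_{j,j+n}(\theta)-nI_\theta\|_p&\le C_p|\theta|\sqrt n,\label{eq:C1a}\\
\|\lambda_{j,j+n}(\vartheta)-\lambda_{j,j+n}(\theta)\|_p&\le C_p\qquad\text{if }|\vartheta-\theta|\le n^{-1/2}.\label{eq:C1b}
\end{align}

\noindent$\mathbf C_2$. \emph{There is an adapted $\mathbb R^d$-valued sequence $Z_n$, depending only on the data, with the following properties under $\Pb_\infty$ as $\rho\to0$. The process $B^\rho_t=\sqrt\rho\,Z_{\lfloor t/\rho\rfloor}$ converges weakly in the Skorokhod space to a standard Brownian motion. For all $K>0$ and $h_\rho\to h$,}
\[
\sup_{t\le K}\left|\lambda_{0,\lfloor t/\rho\rfloor}(h_\rho\sqrt\rho)-h\cdot B^\rho_t+t|h|^2/2\right|\to0\quad\text{in probability}.
\]

Condition $\mathbf C_1$ is a law of large numbers with a rate that respects the size of the change. Condition $\mathbf C_2$ is local asymptotic normality in functional form.

Define
\begin{equation}\label{eq:bm}
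\kappa_\theta=I_\theta+\mu,\qquad b_\theta=\log\frac{\kappa_\theta}{\alpha\mu},\qquad m_\theta=\frac{b_\theta}{\kappa_\theta}.
\end{equation}
The first lemma says that, when $b_\theta$ is large, no rule detects much sooner than $m_\theta$.

\begin{lemma}\label{lem:lower}
For all $\eps\in(0,1)$, $\theta\in\Theta$ and $T\in\class$,
\[
\Pb^\pi_\theta\big(0<T-\nu\le(1-\eps)m_\theta\big)\le b_\theta e^{-\eps b_\theta/2}+C_\eps/b_\theta .
\]
\end{lemma}

The second lemma bounds the delay of a mixture rule in terms of the mass that $G$ places near $\theta$.

\begin{lemma}\label{lem:upper}
Let $G$ be a probability measure, $\theta\in\Theta$ and $g\ge0$. Suppose that
\begin{equation}\label{eq:mass}
G\{\vartheta:|\vartheta-\theta|\le n^{-1/2}\}\ge e^{-g}(n\kappa_\theta)^{-d/2}\quad\text{for all integers }n\ge1/\kappa_\theta .
\end{equation}
Then for every $\eps>0$ there are $x_\eps$ and $C_\eps$, independent of $G$ and $g$, such that for all $k\ge0$
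\begin{equation}\label{eq:tail}
\Pb_{k,\theta}\big(\kappa_\theta(T^G-k)>x\big)\le C_\eps x^{-r-1}\quad\text{if }x\ge\max\{(1+\eps)(b_\theta+g),\,x_\eps\},
\end{equation}
and
\begin{equation}\label{eq:upper}
\Rc_\theta(T^G)\le\frac{(1+\eps)^r(b_\theta+g)^r+C_\eps}{\kappa_\theta^r}.
\end{equation}
\end{lemma}

For the measure \eqref{eq:G} the penalty $g$ is only logarithmic in $b_\theta$. This yields the first theorem.

\begin{theorem}\label{th:uniform}
For every $\eps>0$ there is $b_0$ such that, for all $(\theta,\alpha,\rho)$ with $b_\theta\ge b_0$,
\[
(1-\eps)m_\theta^r\le\Rc^*_\theta\le\Rc_\theta(T^\star)\le(1+\eps)m_\theta^r .
\]
Moreover, $\Rc_\theta(T^\star)\le Cm_\theta^r$ for all $(\theta,\alpha,\rho)$. In particular, since $b_\theta\ge|\log\alpha|$,
\[
\lim_{\alpha\to0}\ \sup_{0<\rho\le1/2}\ \sup_{\theta\in\Theta}\frac{\Rc_\theta(T^\star)}{\Rc^*_\theta}=1,
\]
and $\Rc^*_W\sim\Rc_W(T^\star)\sim\int m_\theta^r\,W(d\theta)$ as $\alpha\to0$, uniformly in $\rho$.
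\end{theorem}

No relation between $\alpha$ and $\rho$ is needed here. By comparison, for geometric priors \cite[Theorem 2]{T19} requires $|\log\rho|=o(|\log\alpha|)$ and a fixed $\theta$.

\section{Asymptotic Optimality at a Fixed Probability of False Alarm}\label{sec:fixed}

Theorem~\ref{th:uniform} leaves one zone open, where $\alpha$ is fixed and $\theta=h\sqrt\rho$ with $h$ bounded. There the problem has a Brownian limit.

Let $B$ be a standard $d$-dimensional Brownian motion and $U$ an independent uniform variable. A \emph{Brownian rule} is a stopping time $\tau\in[0,\infty]$ of the augmented filtration of $(U,B)$. Put
\[
\mathcal L_{s,t}(h)=\exp\{h\cdot(B_t-B_s)-|h|^2(t-s)/2\},
\]
\[
D_h(\tau)=\int_0^\infty\!\!\int_0^\infty e^{-s}\,rt^{r-1}\,\Eb\big[\one_{\{\tau>s+t\}}\mathcal L_{s,s+t}(h)\big]\,dt\,ds .
\]
If the drift $h$ appears at a standard exponential time, then $\Eb e^{-\tau}$ is the probability of false alarm and $D_h(\tau)$ is the unconditional $r$-th moment of the delay. The next lemma transfers rules in both directions.

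\begin{lemma}\label{lem:limit}
{\rm(i)} Fix $\alpha$ and let $T_\rho\in\class$. Every sequence $\rho\to0$ has a subsequence for which there is a Brownian rule $\tau$ with $\Eb e^{-\tau}=\alpha$ and
\[
\liminf\rho^r\,\Rc_{h_\rho\sqrt\rho}(T_\rho)\ge\frac{D_h(\tau)}{1-\alpha}\qquad\text{for all $h\in\mathbb R^d$ and }h_\rho\to h .
\]
{\rm(ii)} For every Brownian rule $\tau$ and all $M,\eps>0$ there are rules $T_\rho$ with
\[
\limsup_{\rho\to0}\PFA(T_\rho)\le\Eb e^{-\tau}+\eps,\qquad
\limsup_{\rho\to0}\rho^r\!\int_{|h|\le M}\Eb^\pi_{h\sqrt\rho}[((T_\rho-\nu)^+)^r]\,dh\le\int D_h(\tau)\,dh+\eps .
\]
\end{lemma}

As a first application we settle the pointwise problem for the expected delay.

\begin{theorem}\label{th:fixed}
Let $r=1$ and fix $\alpha\in(0,1)$. Then
\[
\lim_{\rho\to0}\ \sup_{\theta\in\Theta}\frac{\Rc_\theta(T^\theta)}{\Rc^*_\theta}=1,
\qquad\text{whereas}\qquad
\liminf_{\rho\to0}\ \inf_{T\in\class}\ \sup_{\theta\in\Theta}\frac{\Rc_\theta(T)}{\Rc^*_\theta}>1 .
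\]
\end{theorem}

At a fixed false alarm level, therefore, different sizes of change must be traded against one another. The prior $W$ specifies the trade.

\section{The Minimal Integrated Risk}\label{sec:main}

Consider the Brownian problem with a flat prior on the drift:
\begin{equation}\label{eq:V}
V(\alpha)=\frac1{1-\alpha}\inf\left\{\int_{\mathbb R^d}D_h(\tau)\,dh:\ \Eb e^{-\tau}\le\alpha\right\}.
\end{equation}
The function $V$ depends only on $d$ and $r$. Integrating out $h$ puts the objective in the form
\[
\int D_h(\tau)\,dh=r(2\pi)^{d/2}\,\Eb\int_0^\tau\!\!\int_0^te^{-s}(t-s)^{r-1-d/2}\exp\left\{\frac{|B_t-B_s|^2}{2(t-s)}\right\}ds\,dt .
\]

\begin{theorem}\label{th:main}
Fix $\alpha\in(0,1)$. As $\rho\to0$,
\begin{equation}\label{eq:main}
\Rc^*_W\sim
\begin{cases}
\displaystyle |\log\rho|^r\int_\Theta I_\theta^{-r}\,W(d\theta), & d>2r,\\[3mm]
\displaystyle \frac{(2\pi)^r\,w(0)}{(r+1)\Gamma(r)}\,|\log\rho|^{r+1}, & d=2r,\\[3mm]
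\displaystyle w(0)\,V(\alpha)\,\rho^{d/2-r}, & d<2r .
\end{cases}
\end{equation}
If $d\ge2r$, then $\Rc_W(T^\star)\sim\Rc_W^*$. If $d<2r$, then $\Rc_W(T^\star)=O(\Rc^*_W)$, the function $V$ is positive, finite and continuous on $(0,1)$, and
\begin{equation}\label{eq:Vsmall}
V(\alpha)\sim K_{d,r}|\log\alpha|^r\quad\text{as }\alpha\to0,\qquad K_{d,r}=\frac{(2\pi)^{d/2}\,\Gamma(r-d/2)}{\Gamma(r)} .
\end{equation}
\end{theorem}

For $d<2r$ the proof produces asymptotically optimal rules of the following form. A nearly optimal rule for \eqref{eq:V} is applied to the score process $B^\rho$. In parallel, $T^\star$ is run with a small share of the false alarm probability, and the alarm is raised when either rule stops.

For example, let $d=r=1$. With an indifference zone the least expected delay grows like the logarithm of the mean time to the change. Without one it grows like the square root of that time.

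\section{Asymptotic Performance of the Mixture Shiryaev Rule}\label{sec:MS}

In this section $G$ is fixed and has a density bounded away from $0$ and $\infty$ on $\Theta$. The choice $G=W$ is allowed, and then $T^G$ thresholds the true posterior probability of a change. Put
\[
a_\theta=b_\theta+\tfrac d2|\log\kappa_\theta| .
\]
Lemma~\ref{lem:upper} will show that the delay of $T^G$ is at most about $a_\theta/\kappa_\theta$. The next lemma shows that, for small changes, the extra term in $a_\theta$ is really paid.

\begin{lemma}\label{lem:slow}
There is a constant $C_0$, depending only on $\alpha_0$, with the following property. Fix $\eps\in(0,1)$ and $q_0>0$. As $\rho\to0$,
\[
\Pb^\pi_\theta(0<T^G-\nu\le m)\le C_0\,\alpha\rho m+o(1),
\]
uniformly over $\rho^{q_0}\le\alpha\le\alpha_0$, $\kappa_\theta\le\rho^\eps$ and $0<m\le(1-\eps)a_\theta/\kappa_\theta$.
\end{lemma}

The term $C_0\alpha\rho m$ accounts for alarms that are caused by noise but happen to fall after the change.

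\begin{theorem}\label{th:MS}
Let $Q=\Rc_W(T^G)/\Rc^*_W$ and let $\rho\to0$.

{\rm(i)} Let $\alpha$ be fixed. If $d>2r$, then $Q\to1$. If $d=2r$, then
\[
Q\to(r+1)\int_0^1\big(1+(r-1)x\big)^r\,dx,
\]
which is at least $2$ and equals $2$ for $r=1$. If $d<2r$, then $Q\ge c_\alpha|\log\rho|^{d/2}$ for small $\rho$.

{\rm(ii)} If $d<2r$ and $\alpha|\log\rho|\to0$, then
\[
Q\sim\left(1+\frac{d\,|\log\rho|}{2\,|\log\alpha|}\right)^r .
\]
\end{theorem}

Part (ii) shows that the failure is not caused by holding $\alpha$ fixed. In its setting the MS rule is asymptotically optimal if and only if $|\log\rho|=o(|\log\alpha|)$. The scale-free rule is asymptotically optimal there without any such condition, by Theorem~\ref{th:uniform}.

\section{Examples}\label{sec:ex}

We use Burkholder's inequality and the martingale functional central limit theorem \cite{HH80}.

\begin{example}[Gaussian regression and autoregression]
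Given the past, let $X_n$ be normal with mean $\zeta_n+\theta\cdot Y_n$ and unit variance, where $\zeta_n$ and $Y_n\in\mathbb R^d$ are functions of $\mathbf X^{n-1}$. Work under $\Pb_{k,\theta}$ with $j\ge k$, and let $e_i$ be the standard normal innovations. With sums over $j<i\le j+n$, put $M=\sum Y_ie_i$ and $H=\sum Y_iY_i^\top$. Then
\[
\lambda_{j,j+n}(\theta)=\theta\cdot M+\tfrac12\theta^\top H\theta,\qquad
\lambda_{j,j+n}(\vartheta)-\lambda_{j,j+n}(\theta)=(\vartheta-\theta)\cdot M-\tfrac12(\vartheta-\theta)^\top H(\vartheta-\theta).
\]
Suppose that, for a continuous positive definite $J(\theta)$ and every $p$,
\begin{equation}\label{eq:H}
\|H-nJ(\theta)\|_p\le C_p\sqrt n .
\end{equation}
The case $n=1$ bounds all moments of $Y_i$, so $\|M\|_p\le C_p\sqrt n$. Thus $\mathbf C_1$ holds with $I_\theta=\theta^\top J(\theta)\theta/2$. Once $J(0)$ is normalized to the identity, $\mathbf C_2$ holds with $Z_n=\sum_{i\le n}Y_i(X_i-\zeta_i)$.

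Condition \eqref{eq:H} holds for sinusoids with distinct frequencies in $(0,\pi)$ and unknown amplitudes, since $H-nJ$ is then bounded. It also holds for a change in the coefficients of an autoregression started at zero,
\[
X_n=(\beta+\theta)\cdot(X_{n-1},\dots,X_{n-d})+e_n,
\]
provided $\beta+\theta$ is stable for every $\theta\in\Theta$. Indeed, by compactness the powers of the companion matrices decay at a uniform geometric rate. So $H$ has mean $nJ(\theta)+O(1)$, where $J(\theta)$ is the stationary covariance, and its entries have variance $O(n)$. These entries are Gaussian quadratic forms, for which all $L^p$ norms are equivalent.
\end{example}

\begin{example}[Markov chains]
Let $f_\theta(y|x)$ be positive transition densities with $f_\theta(y|x)\ge c\,\varphi(y)$ for a probability density $\varphi$. Assume that $\log f_\theta(y|x)$ has three derivatives in $\theta$, bounded by a function of $(x,y)$ whose conditional moments of each order are bounded uniformly in $x$ and $\theta$. Assume also that $\int f_\theta\,dy=1$ may be differentiated twice under the integral sign.

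Let $K(\theta,\vartheta;x)$ be the divergence of $f_\theta(\cdot|x)$ from $f_\vartheta(\cdot|x)$, and let $I_\theta$ be the stationary mean of $K(\theta,0;\cdot)$ under $\theta$. Suppose that $I_\theta>0$ for $\theta\ne0$ and that the stationary Fisher information $J$ at $0$ is nonsingular. The minorization makes the stationary law continuous in $\theta$ in total variation, so $I_\theta$ is continuous and $I_\theta\sim\theta^\top J\theta/2$.

An increment of $\lambda(\theta)-\lambda(\vartheta)$ is the sum of $K(\theta,\vartheta;X_{i-1})\le C|\theta-\vartheta|^2$ and a martingale difference of $L^p$ norm at most $C_p|\theta-\vartheta|$. This gives \eqref{eq:C1b}. By the minorization, the Poisson equation for $K(\theta,0;\cdot)$ has a solution bounded by $C|\theta|^2$. Hence $\sum_i(K(\theta,0;X_{i-1})-I_\theta)$ has $L^p$ norm at most $C_p|\theta|^2\sqrt n$, which gives \eqref{eq:C1a}. A Taylor expansion gives $\mathbf C_2$, with $Z_n$ the cumulative score at $0$.

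This example includes independent observations from regular exponential families and finite chains with smooth positive transition probabilities.
\end{example}

\section{Concluding Remarks}\label{sec:rem}

1. The failure of the MS rule has a simple interpretation. The rule divides its false alarm probability among parameter values roughly in proportion to $G$. When $d<2r$, the risk comes from the values $|\theta|\asymp\sqrt\rho$, which receive only a share of order $\rho^{d/2}$. The density \eqref{eq:G} gives them a constant share. So the choice of the mixing distribution, which has no first-order effect for fixed $\theta$, determines the order of the integrated risk.

2. We do not have a closed form for $V(\alpha)$ or for the solution of the path-dependent stopping problem \eqref{eq:V}. By Theorem~\ref{th:main}, a solution of this one problem serves all models with the given $d$ and $r$.

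3. Our conditions are stronger than those of \cite{T19}, because they must control arbitrarily small changes. We have also taken the prior of $\nu$ to be geometric, the pre-change law to be known, and the post-change conditional densities to be independent of $\nu$. Removing these restrictions is left open.

\section*{Appendix: Proofs}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

When $\theta$ is fixed we write $I,\kappa,b$ for $I_\theta,\kappa_\theta,b_\theta$. We use two elementary facts. First,
\[
c(|\theta|^2+\rho)\le\kappa_\theta\le C(|\theta|^2+\rho)\le C .
\]
Second, since $\Theta$ is a convex body, for $\theta\in\Theta$ and $n\ge1$ the set $\Gamma_n(\theta)=\{\vartheta\in\Theta:|\vartheta-\theta|\le n^{-1/2}\}$ has volume at least $cn^{-d/2}$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:lower}]
Let $m=\lfloor(1-\eps)m_\theta\rfloor$. Changing measure at time $T$ gives
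\begin{equation}\label{eq:com}
\Pb_{k,\theta}(k<T\le k+m)\le e^{mI+\eps b/2}\,\Pb_\infty(k<T\le k+m)+\Pb_{k,\theta}\Big(\max_{n\le m}|\lambda_{k,k+n}(\theta)-nI|>\frac{\eps b}2\Big).
\end{equation}
M\'oricz's inequality \cite{Mo76} states the following. If $p>2$ and every sum of $n$ consecutive terms of a sequence has $L^p$ norm at most $a\sqrt n$, then the maximum modulus of the first $m$ partial sums has $L^p$ norm at most $C_pa\sqrt m$. By \eqref{eq:C1a} with $p=4$ and Chebyshev's inequality, the last term in \eqref{eq:com} is at most $C|\theta|^2m/(\eps b)^2\le C_\eps/b$.

Next,
\[
\sum_k\pi_k\Pb_\infty(k<T\le k+m)\le(e^{\mu m}-1)\,\Eb_\infty e^{-\mu T}\le\alpha\mu m\,e^{\mu m}\le be^{-b}e^{\mu m}.
\]
Average \eqref{eq:com} over $k$ and use $m\kappa\le(1-\eps)b$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:upper}]
Let $\ell=\lceil1/\kappa\rceil$, $n\ge\ell$ and $t=n\kappa\ge1$. In $S^G_{k+n}$ keep only the change points $j=k,\dots,k+\ell-1$ and the parameters $\vartheta\in\Gamma_n(\theta)$. For these $j$ we have $\kappa(k+n-j)\ge t-1$. Jensen's inequality gives
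\[
\log S^G_{k+n}\ge\log\big(\rho\ell\,G(\Gamma_n(\theta))\big)+t-1+\xi,
\]
where $\xi$ is the average of $\lambda_{j,k+n}(\vartheta)-(k+n-j)I$ over the retained $j$ and $\vartheta$. By $\mathbf C_1$ and Minkowski's inequality, $\|\xi\|_p\le C_p(1+|\theta|\sqrt n)\le C_p\sqrt t$. Since $\alpha\rho\ell\ge e^{-b}/2$ and $A\le1/\alpha$, assumption \eqref{eq:mass} yields
\begin{equation}\label{eq:logS}
\log(S^G_{k+n}/A)\ge t-(b+g)-\tfrac d2\log t-2+\xi .
\end{equation}

Take $n=\lfloor x/\kappa\rfloor$, so that $x-C\le t\le x$. If $x\ge(1+\eps)(b+g)$ and $x\ge x_\eps$ with $x_\eps$ large, then $n\ge\ell$ and the nonrandom part of the right side of \eqref{eq:logS} is at least $c_\eps x$. The event $\{\kappa(T^G-k)>x\}=\{T^G>k+n\}$ then forces $\xi<-c_\eps x$. Markov's inequality with $p=2r+2$ proves \eqref{eq:tail}.

Integrating this tail bound gives
\[
\kappa^r\,\Eb_{k,\theta}[((T^G-k)^+)^r]\le(1+\eps)^r(b+g)^r\,\Pb_\infty(T^G>k)+C_\eps .
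\]
Average over $k$ and divide by $1-\PFA(T^G)\ge1-\alpha_0$ to get \eqref{eq:upper}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:uniform}]
The lower bound follows from Lemma~\ref{lem:lower} and \eqref{eq:markov}. If $n\ge1/\kappa$, then $|\vartheta|^2+\rho\le C\kappa$ on $\Gamma_n(\theta)$. Hence
\[
G_\rho(\Gamma_n(\theta))\ge\frac{c\,(n\kappa)^{-d/2}}{\log^2(2+C\kappa/\rho)} .
\]
Since $\log(\kappa/\mu)\le b$, condition \eqref{eq:mass} holds with $g=2\log(1+b)+C$. Both upper bounds now follow from \eqref{eq:upper}, the second because $b\ge|\log\alpha_0|>0$.
\end{IEEEproof}

For later use we record what \eqref{eq:bm} gives for $\theta=h\sqrt\rho\in\Theta$:
\begin{equation}\label{eq:dom}
\rho\,m_{h\sqrt\rho}\le C|\log\alpha|\,\frac{\log(2+|h|^2)}{1+|h|^2}.
\end{equation}
The $r$-th power of the right side is integrable over $\mathbb R^d$ when $d<2r$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:limit}]
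(i) Since $[0,\infty]$ is compact, along a subsequence $(\rho T_\rho,B^\rho)$ converges in law under $\Pb_\infty$ to a pair $(\sigma,B)$. By $\mathbf C_2$, the likelihood ratios $\exp\lambda_{\lfloor s/\rho\rfloor,\lfloor t/\rho\rfloor}(h_\rho\sqrt\rho)$ converge jointly with this pair to $\mathcal L_{s,t}(h)$. So do finite products of such ratios over disjoint intervals. These variables and their limits are nonnegative with mean one, so they are uniformly integrable.

We first show that $\sigma$ does not anticipate $B$. Let $\Pb(\sigma=t)=0$ and put $Y=\one_{\{\sigma\le t\}}\phi$, where $\phi\ge0$ is a bounded continuous function of finitely many values of $B$ on $[0,t]$. The prelimit version of $Y$ is $\Fc_{\lfloor t/\rho\rfloor}$-measurable. By the martingale property of likelihood ratios and uniform integrability,
\[
\Eb\Big[Y\prod_{i=1}^j\mathcal L_{s_{i-1},s_i}(h_i)\Big]=\Eb Y
\]
for all $t=s_0<\dots<s_j$ and $h_i\in\mathbb R^d$. By uniqueness of Laplace transforms, weighting by $Y$ does not change the law of the increments of $B$ after $t$. Therefore
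\[
\Pb(\sigma\le t\mid B)=\Pb(\sigma\le t\mid B_s,\ s\le t).
\]
The right-continuous process $F_t=\Pb(\sigma\le t\mid B)$ is thus adapted to the augmented filtration. Hence $\tau'=\inf\{t:F_t\ge U\}$ is a Brownian rule, and $(\tau',B)$ has the same law as $(\sigma,B)$.

Now $\PFA(T_\rho)\to\alpha':=\Eb e^{-\tau'}\le\alpha$. With $k=\lfloor s/\rho\rfloor$, $n=\lfloor t/\rho\rfloor$ and $\theta=h_\rho\sqrt\rho$,
\begin{equation}\label{eq:rep}
\rho^r\,\Eb^\pi_\theta[((T_\rho-\nu)^+)^r]=\int_0^\infty\!\!\int_0^\infty(1-\rho)^k\,rt^{r-1}\,\Eb_\infty\big[\one_{\{T_\rho>k+n\}}e^{\lambda_{k,k+n}(\theta)}\big]\,dt\,ds .
\end{equation}
Unless $s+t$ is an atom of $\tau'$, the integrand converges to that of $D_h(\tau')$. By Fatou's lemma,
\[
\liminf\rho^r\Rc_\theta(T_\rho)\ge D_h(\tau')/(1-\alpha').
\]
Let $\tau$ equal $0$ with probability $(\alpha-\alpha')/(1-\alpha')$, independently of everything else, and equal $\tau'$ otherwise. Then $\Eb e^{-\tau}=\alpha$ and $D_h(\tau)/(1-\alpha)=D_h(\tau')/(1-\alpha')$.

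(ii) We may assume that $\int D_h(\tau)\,dh<\infty$. Let $\tau_1=\min\{\delta\lceil\tau/\delta\rceil,K\}$, where $K$ is a multiple of $\delta$. Then $\Eb e^{-\tau_1}\le\Eb e^{-\tau}+e^{-K}$, and Minkowski's inequality gives $D_h(\tau_1)^{1/r}\le D_h(\tau)^{1/r}+\delta$. Choose $K$ and $\delta$ so that the false alarm probability and the integral of $D_h$ over $|h|\le M$ each increase by less than $\eps/2$.

Both quantities are affine in the finitely many variables $F_j=\Pb(\tau_1\le j\delta\mid B)$, with integrable coefficients. Each $F_j$ is a function of $B$ on $[0,j\delta]$. Approximate it in probability by a continuous $[0,1]$-valued function $\phi_j$ of finitely many values of $B$ on that interval. By taking running maxima we make $\phi_j$ nondecreasing in $j$, and we set $\phi_{K/\delta}=1$. Let $\tau_2=\delta\min\{j:\phi_j(B)\ge U\}$. For a good enough approximation, the two quantities for $\tau_2$ are within $\eps/2$ of those for $\tau_1$.

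Let $T_\rho=\lceil j\delta/\rho\rceil$, where $j$ is the first index with $\phi_j(B^\rho)\ge U$. This is a stopping time, and $(\rho T_\rho,B^\rho)$ converges in law to $(\tau_2,B)$. As in (i), $\PFA(T_\rho)$ and the integrand in \eqref{eq:rep} converge. Since $\rho T_\rho\le K+1$, bounded convergence in $(s,t,h)$ completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:fixed}]
Let
\[
\Phi_t=\int_0^te^{t-s}\mathcal L_{s,t}(h)\,ds,\qquad\tau_h=\inf\{t:\Phi_t\ge(1-\alpha)/\alpha\}.
\]
For $h\ne0$, Shiryaev's solution of the Wiener disorder problem \cite[Section 4.4]{Sh78} states that $\Eb e^{-\tau_h}=\alpha$ and that $\tau_h$ minimizes $\Eb e^{-\tau}+\gamma D_h(\tau)$ for some $\gamma>0$. The variable $U$ and the coordinates of $B$ orthogonal to $h$ act as independent randomization, which cannot lower this Bayes risk. Hence
\begin{equation}\label{eq:shir}
D_h(\tau)\ge D_h(\tau_h)\quad\text{whenever }\Eb e^{-\tau}=\alpha .
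\end{equation}
For $h=0$ we have $\tau_0=|\log\alpha|$ and $D_0(\tau)=\Eb\tau-1+\alpha$. So \eqref{eq:shir} holds by Jensen's inequality, with equality only if $\tau=\tau_0$ a.s.

For the first assertion it suffices to consider sequences $\theta=h_\rho\sqrt\rho$ with either $|h_\rho|\to\infty$ or $h_\rho\to h$. In the first case $b_\theta\to\infty$, and the claim follows from Theorem~\ref{th:uniform} and Lemma~\ref{lem:upper} with $g=0$.

In the second case, by $\mathbf C_2$, the Shiryaev statistic at time $\lfloor t/\rho\rfloor$ converges as a process to $\Phi$, jointly with $B^\rho$. We have $d\Phi=(1+\Phi)\,dt+\Phi\,h\cdot dB$. Thus $\Phi$ is a nondegenerate diffusion on $(0,\infty)$ if $h\ne0$ and is strictly increasing if $h=0$. Either way, it exceeds the threshold immediately after reaching it. Hence $(\rho T^\theta,B^\rho)$ converges in law to $(\tau_h,B)$. The tail bound \eqref{eq:tail} justifies dominated convergence in \eqref{eq:rep}, so
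\[
\rho\,\Rc_\theta(T^\theta)\to D_h(\tau_h)/(1-\alpha).
\]
Lemma~\ref{lem:limit}(i) and \eqref{eq:shir} give the matching lower bound for $\rho\Rc^*_\theta$.

If the second assertion failed, Lemma~\ref{lem:limit}(i) would give a rule $\tau$ with $\Eb e^{-\tau}=\alpha$ and $D_h(\tau)\le D_h(\tau_h)$ for every $h$. Taking $h=0$ forces $\tau=\tau_0$. Then $D_h(\tau)=D_0(\tau_0)>0$ for every $h$. But $D_h(\tau_h)\to0$ as $|h|\to\infty$, by \eqref{eq:upper} and \eqref{eq:dom}. This is a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
\emph{The case $d\ge2r$.} The set $\{b_\theta<b_0\}$ lies in a ball of radius $O(\sqrt\rho)$, on which $m_\theta=O(1/\rho)$. It contributes $O(\rho^{d/2-r})=O(1)$ to $\int m_\theta^r\,dW$, and this integral tends to infinity. Theorem~\ref{th:uniform} therefore gives
\[
\Rc^*_W\sim\Rc_W(T^\star)\sim\int b_\theta^r\,\kappa_\theta^{-r}\,W(d\theta).
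\]
Here $b_\theta=O(L)$ uniformly in $\theta$, and $b_\theta\sim L$ for fixed $\theta\ne0$. If $d>2r$, then $I_\theta^{-r}$ is integrable, and dominated convergence gives the first line of \eqref{eq:main}.

If $d=2r$, write $|\theta|^2=\rho^x$. The image of $|\theta|^{-d}\,d\theta$ under $\theta\mapsto x$ is $L\pi^r\,dx/\Gamma(r)$. We have $\kappa_\theta^{-r}\le C(|\theta|^2+\rho)^{-r}$, and $\kappa_\theta^{-r}\sim2^r|\theta|^{-d}$ when $0<x<1$. Hence the image of the measure $L^{-1}\kappa_\theta^{-r}W(d\theta)$ has mass $O(1/L)$ outside $(0,1)$. On $(0,1)$ it has a bounded density, which converges to
\begin{equation}\label{eq:crit}
(2\pi)^r\,w(0)/\Gamma(r).
\end{equation}
Since $b_\theta/L\to1-x$ and $\int_0^1(1-x)^r\,dx=1/(r+1)$, the second line of \eqref{eq:main} follows.

\emph{The case $d<2r$: lower bound.} For any rule $T$,
\begin{equation}\label{eq:scale}
\rho^{r-d/2}\,\Rc_W(T)=\int_{\Theta/\sqrt\rho}\rho^r\,\Rc_{h\sqrt\rho}(T)\,w(h\sqrt\rho)\,dh .
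\end{equation}
Lemma~\ref{lem:limit}(i) and Fatou's lemma give
\begin{equation}\label{eq:lb}
\liminf_{\rho\to0}\rho^{r-d/2}\,\Rc^*_W\ge w(0)V(\alpha).
\end{equation}

\emph{Properties of $V$.} By Theorem~\ref{th:uniform}, \eqref{eq:dom} and \eqref{eq:scale}, we have $\Rc_W(T^\star)=O(\rho^{d/2-r})$. Together with \eqref{eq:lb} this shows that $V$ is finite on $(0,1)$. The function $v(\alpha)=(1-\alpha)V(\alpha)$ is convex, because rules can be mixed by randomization. So $v$ and $V$ are continuous on $(0,1)$.

To see that $V>0$, let $t_0=|\log\alpha|/2$. If $\Eb e^{-\tau}\le\alpha$, then $\Pb(\tau>t_0)\ge1-\sqrt\alpha$. For $s+t\le t_0$, the Cauchy--Schwarz inequality gives
\[
\Eb[\one_{\{\tau>s+t\}}\mathcal L_{s,s+t}(h)]\ge(1-\sqrt\alpha)^2e^{-|h|^2t_0}.
\]
This bounds $\int D_h(\tau)\,dh$ away from zero.

\emph{Upper bound.} Fix $\eps\in(0,\alpha/3)$ and choose $\tau$ with
\[
\Eb e^{-\tau}\le\alpha-3\eps,\qquad\int D_h(\tau)\,dh\le v(\alpha-3\eps)+\eps .
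\]
Let $T'$ be the scale-free mixture rule at false alarm level $\eps$. By Theorem~\ref{th:uniform} and \eqref{eq:dom}, there is $M$ such that, for every $\rho$, the region $|h|>M$ contributes at most $\eps$ to \eqref{eq:scale} for $T'$. Take $T_\rho$ from Lemma~\ref{lem:limit}(ii) and put $T=\min\{T_\rho,T'\}$.

For small $\rho$ we have $\PFA(T)\le\PFA(T_\rho)+\PFA(T')\le\alpha$. Bound $(T-\nu)^+$ by $(T_\rho-\nu)^+$ when $|h|\le M$ and by $(T'-\nu)^+$ otherwise. This gives
\[
\limsup_{\rho\to0}\rho^{r-d/2}\,\Rc_W(T)\le\frac{w(0)\big(v(\alpha-3\eps)+2\eps\big)+\eps}{1-\alpha}.
\]
Letting $\eps\to0$ and using \eqref{eq:lb} proves the third line of \eqref{eq:main}.

\emph{Small $\alpha$.} If $\alpha\to0$ and $\rho\to0$ in any manner, then $\rho m_{h\sqrt\rho}/|\log\alpha|\to(1+|h|^2/2)^{-1}$. Also $\int(1+|h|^2/2)^{-r}\,dh=K_{d,r}$. Theorem~\ref{th:uniform}, \eqref{eq:dom} and dominated convergence give
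\begin{equation}\label{eq:both}
\Rc^*_W\sim w(0)\,K_{d,r}\,|\log\alpha|^r\rho^{d/2-r}.
\end{equation}
Letting $\rho\to0$ first yields \eqref{eq:Vsmall}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:slow}]
Put
\[
\eta=\eps^2/8,\qquad u=\rho^{-\eta}\sqrt\kappa,\qquad\ell=\lfloor\rho^\eta/\kappa\rfloor .
\]
Uniformly in the stated range, $u\to0$ and $\ell\to\infty$. Moreover, for small $\rho$,
\[
\ell\kappa\le\rho^\eta,\qquad\ell u^2\ge\rho^{-\eta}/2,\qquad d\eps L/2\le a_\theta\le C_{q_0}L .
\]
Let $G_0$ and $G_1$ be the restrictions of $G$ to $\{|\vartheta|\le u\}$ and $\{|\vartheta|>u\}$. Split the statistic \eqref{eq:rule} as
\[
S_n^G=S_n^{(1)}+S_n^{(2)}+S_n^{(3)} .
\]
Here $S^{(1)}$ is the contribution of $G_0$. The term $S_n^{(2)}$ is the contribution of $G_1$ from change points $j\le n-\ell$, and $S_n^{(3)}$ is the contribution of $G_1$ from change points $j>n-\ell$. At time $T^G$ one of the three terms is at least $A/3$. For $i=1,2$ let $T_i$ be the first time that $S^{(i)}_n\ge A/3$.

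\emph{Small parameters.} Apply \eqref{eq:pfa} to the normalization of $G_0$. This gives
\[
\PFA(T_1)\le3G_0(\Theta)/A\le\alpha_1:=C\alpha u^d\to0 .
\]
At level $\alpha_1$ the quantity $b_\theta$ is replaced by
\[
\log\frac{\kappa}{\alpha_1\mu}=a_\theta-d\eta L-O(1)\ge(1-\eps/4)a_\theta-O(1).
\]
Lemma~\ref{lem:lower}, with level $\alpha_1$ and with $\eps/2$ in place of $\eps$, now gives $\Pb^\pi_\theta(T_1\le\nu+m)=o(1)$.

\emph{Large parameters and old change points.} Fix a large $q$ and let $E_j=\{\Lambda^G_{j,j+\ell}\le\rho^{-q}\}$. Then $\Pb_\infty(E_j^c)\le\rho^q$. For $|\vartheta|>u$, Jensen's inequality on $\Gamma_\ell(\vartheta)$ and $\mathbf C_1$ show that, under $\Pb_{j,\vartheta}$,
\[
\log\Lambda^G_{j,j+\ell}\ge\ell I_\vartheta-CL+\xi,\qquad\|\xi\|_p\le C_p\sqrt{\ell I_\vartheta}.
\]
Since $\ell I_\vartheta\ge c\rho^{-\eta}$, taking $p$ large gives $\Pb_{j,\vartheta}(E_j)\le\rho^q$ for small $\rho$. Therefore
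\begin{equation}\label{eq:old}
\Eb_\infty\big[\one_{E_j}\Lambda^{G_1}_{j,j+\ell}\big]=\int\Pb_{j,\vartheta}(E_j)\,G_1(d\vartheta)\le\rho^q .
\end{equation}

Let $\sigma$ be the first time $j+\ell$ at which $E_j$ fails. Then $\Eb_\infty e^{-\mu\sigma}\le\sum_je^{-\mu j}\rho^q=\rho^{q-1}$. On $\{T_2<\sigma\}$,
\[
\frac A3\,e^{-\mu T_2}\le\sum_{j\le T_2-\ell}\pi_j\one_{E_j}\Lambda^{G_1}_{j,T_2}.
\]
By optional stopping from time $j+\ell$ and \eqref{eq:old}, the right side has $\Pb_\infty$-expectation at most $\rho^q$ on this event. Hence $\PFA(T_2)\le C\rho^{q-1}$. Because $m\kappa\le C_{q_0}L$, Lemma~\ref{lem:lower} at this level gives $\Pb^\pi_\theta(T_2\le\nu+m)=o(1)$ once $q$ is large enough.

\emph{Large parameters and recent change points.} Fix $\nu=k$ and cover $(k,k+m]$ by $\lceil m/\ell\rceil$ blocks $(t-\ell,t]$, where $t=k+\ell,k+2\ell,\dots$. For one such block let $E$ be the event that $S_n^{(3)}\ge A/3$ for some $n$ in the block, and put $s=(t-2\ell)^+$. The process
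\[
M_n=\sum_{j=s}^{t-1}\Lambda^G_{j,n},\qquad n\ge s,
\]
is a nonnegative $\Pb_\infty$-martingale with $M_s\le2\ell$. In the block, $S^{(3)}_n\le\rho e^{\mu\ell}M_n\le3\rho M_n$. By Doob's inequality, $\Pb_\infty(E\mid\Fc_s)\le18\rho\ell/A$.

Given $\Fc_s$, the likelihood ratio of $\Pb_{k,\theta}$ to $\Pb_\infty$ on $\Fc_t$ is $e^\lambda$, where $\lambda=\lambda_{\max(s,k),t}(\theta)$. By \eqref{eq:C1a} and $\ell\kappa\le\rho^\eta$, we have $\|\lambda\|_p\le C_p\rho^{\eta/2}$ under $\Pb_{k,\theta}$. Splitting according to whether $\lambda\le1$, we get
\[
\Pb_{k,\theta}(E)\le18e\rho\ell/A+C_p\rho^{\eta p/2}\le C_0\,\alpha\rho\ell
\]
for large $p$ and small $\rho$, because $\alpha\ge\rho^{q_0}$. Summing over the blocks gives $C_0\alpha\rho(m+\ell)=C_0\alpha\rho m+o(1)$, uniformly in $k$. Adding the three bounds proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:MS}]
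Since $G(\Gamma_n(\theta))\ge cn^{-d/2}$, condition \eqref{eq:mass} holds with $g=\frac d2|\log\kappa_\theta|+C$. By \eqref{eq:upper}, for every $\eps>0$,
\begin{equation}\label{eq:MSup}
\kappa_\theta^r\,\Rc_\theta(T^G)\le(1+\eps)a_\theta^r+C_\eps .
\end{equation}

(i) Here $a_\theta=O(L)$ uniformly in $\theta$. Let $d>2r$. Then $a_\theta\sim L$ for fixed $\theta\ne0$. Dominated convergence in \eqref{eq:MSup} and Theorem~\ref{th:main} give $\limsup Q\le1$, and $Q\ge1$ always.

Let $d=2r$, and write $|\theta|^2=\rho^x$ with $0<x<1$. Then $a_\theta/L\to1+(r-1)x$ and $\rho a_\theta/\kappa_\theta\to0$. Apply Lemma~\ref{lem:slow} and \eqref{eq:markov} with $m=(1-\eps)a_\theta/\kappa_\theta$, where $\eps<x$ is arbitrary. Together with \eqref{eq:MSup}, this shows that $L^{-r}\kappa_\theta^r\Rc_\theta(T^G)$ converges to $(1+(r-1)x)^r$, uniformly in the direction of $\theta$. This quantity is also bounded on $\Theta$. By \eqref{eq:crit},
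\[
\Rc_W(T^G)\sim\frac{(2\pi)^rw(0)}{\Gamma(r)}\,L^{r+1}\int_0^1\big(1+(r-1)x\big)^r\,dx .
\]
Comparing with \eqref{eq:main} gives the limit of $Q$.

Let $d<2r$. Put $m=\delta/\rho$, where $C_0\alpha\delta=(1-\alpha)/2$. For small $\rho$, every $\theta$ with $\kappa_\theta\le\rho L/(6\delta)$ satisfies $a_\theta\ge L/3$, and hence $m\le a_\theta/(2\kappa_\theta)$. Lemma~\ref{lem:slow} with $\eps=1/2$ and \eqref{eq:markov} give $\Rc_\theta(T^G)\ge m^r/3$ for all such $\theta$. They form a set of $W$-measure at least $c_\alpha(\rho L)^{d/2}$. Thus $\Rc_W(T^G)\ge c_\alpha\rho^{d/2-r}L^{d/2}$, and the claim follows from \eqref{eq:main}.

(ii) Put $a=|\log\alpha|+dL/2$. For fixed $h$ we have $a_{h\sqrt\rho}/a\to1$, and always $a_{h\sqrt\rho}\le Ca\log(2+|h|^2)$. By \eqref{eq:MSup}, \eqref{eq:scale} and dominated convergence,
\begin{equation}\label{eq:last}
\Rc_W(T^G)\le(1+o(1))\,w(0)\,K_{d,r}\,a^r\rho^{d/2-r}.
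\end{equation}
In view of \eqref{eq:both}, it remains to prove the reverse inequality. Passing to subsequences, we may assume that either $|\log\alpha|/L\to\infty$ or $\alpha\ge\rho^{q_0}$ for some $q_0$.

In the first case $a\sim|\log\alpha|$, and the reverse inequality follows from $\Rc_W(T^G)\ge\Rc_W^*$. In the second case, apply Lemma~\ref{lem:slow} with $\theta=h\sqrt\rho$ and $m=(1-\eps)a_\theta/\kappa_\theta$. Here $\alpha\rho m=O(\alpha L)\to0$. So \eqref{eq:markov} gives
\[
\liminf\,(\rho/a)^r\,\Rc_{h\sqrt\rho}(T^G)\ge(1+|h|^2/2)^{-r}.
\]
Fatou's lemma in \eqref{eq:scale} yields the reverse of \eqref{eq:last}.
\end{IEEEproof}

\end{document}
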